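\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\PR}{\mathrm{P}^1\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Purely periodic continued fractions]{Purely periodic continued fractions\\ without Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

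\begin{abstract}
We extend Galois's characterization of purely periodic continued fractions to every algorithm that has branches in the extended modular group and obeys R\'enyi's distortion bound on a bounded domain. No Markov property, expansion, or regularity of the partition is required. For expanding maps with finitely many branches, the characterization keeps the finite form found by Panti in the Markov case as soon as each cut point is rational, quadratic, or has a dense Gauss orbit, and no other number can be added to this list. For irreducible maps the finite form is equivalent to a version of matching. We also settle the existence of geometric realizations, and treat Nakada's $\alpha$-continued fractions for all $\alpha\in(0,1]$.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11A55, 37E15}

\maketitle

\section{Introduction}\label{s:intro}

The first publication of Galois~\cite{galois} contains the following result, in which $\omega'$ denotes the algebraic conjugate of $\omega$.

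\begin{theorem}\label{t:classic}
The ordinary continued fraction of a quadratic irrational $\omega\in(0,1)$ is purely periodic precisely when $\omega'<-1$. In that case the expansion of $-1/\omega'$ is obtained by reversing the period.
\end{theorem}

The Gauss map $G$ is one of many maps whose branches lie in the extended modular group $\Gamma=\PSL_2^\pm\Zbb$, and each of them has its own purely periodic points. Analogues of Theorem~\ref{t:classic} were found one algorithm at a time (see, e.g., \cite{KL,BM}), until Panti proved a general one~\cite[Theorems~5.1 and~6.3]{panti}. He starts from an \emph{abstract continued fraction}, which is a finite, strongly connected and maximal graph-directed code of nonnegative matrices. It determines a Gauss-type map and finitely many compact sets $H_i$, $K_i$, the attractors of two iterated function systems (IFS). A quadratic irrational $\omega$ is purely periodic if and only if
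\begin{equation}\label{e:finite}
(\omega,\omega')\in\bigcup_i H_i\times K_i .
\end{equation}
If the realization of the code is \emph{geometric}, a dual map runs backwards through the conjugates of the cycle. To our knowledge this is the most general result of its kind. The maps it covers are Markov, and there are countably many of them.

We show that the theorem of Galois needs no Markov structure at all. Here is a simplified version of our first main result, Theorem~\ref{t:galois}. The full version allows multivalued maps and jump accelerations, and contains Panti's characterization.

\begin{theorem}\label{t:A}
Let $Y$ be a bounded set of irrational numbers, and let $F:Y\to Y$ have the form $F(x)=D_x(x)$, where the matrices $D_x\in\Gamma$ are subject only to R\'enyi's condition
\begin{equation}\label{e:renyi}
\sup_{x\in Y}\ \abs{D_x''(x)}\big/D_x'(x)^2<\infty .
\end{equation}
To each backward orbit $x,x_{-1},x_{-2},\ldots$ attach the sequence $D_{x_{-1}}\cdots D_{x_{-t}}(\infty)$, and let $K(x)$ be the set of irrationals at which one of these sequences accumulates. Then a quadratic irrational $\omega\in Y$ is a repelling periodic point if and only if $\omega'\in K(\omega)$. In that case the only backward orbit producing $\omega'$ is the reversed cycle.
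\end{theorem}

Condition~\eqref{e:renyi} is automatic if finitely many matrices are used, or if all branches have the form $\pm1/x-k$. It cannot be omitted (Example~\ref{x:wild}).

It is natural to ask when this criterion can be put in the shape~\eqref{e:finite}. We say that a map has a \emph{finite criterion} if there are finitely many compact sets $H_i,K_i\subseteq\PR$ such that~\eqref{e:finite} is equivalent to pure periodicity for all but finitely many quadratic irrationals. We study this property for \emph{interval maps}, which have finitely many branches, each acting on an interval. The endpoints of these intervals, or \emph{cut points}, are arbitrary. We assume that the map is \emph{expanding} (Definition~\ref{d:interval}); this holds if the domain is bounded and $\abs{F'}>1$ at irrational points, so parabolic fixed points are allowed. A cut point \emph{matches} if its two one-sided orbits have initial segments with the same matrix. An irrational is \emph{rich} if every finite block of positive integers occurs in its ordinary continued fraction. Almost every number is rich.

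\begin{theorem}\label{t:B}
Let $F$ be an expanding interval map.
\begin{enumerate}
\item A quadratic irrational $\omega$ is purely periodic if and only if $(\omega,\omega')$ lies in the closed planar domain $\Omega$ of $F$. There are at most finitely many exceptions, and none unless some cut point is quadratic.
\item If each cut point is rational, quadratic, rich or matching, then $F$ has a finite criterion in which the $H_i$ are intervals and the $K_i$ are generated by a finite graph-directed IFS.
\item If $F$ is irreducible, then it has a finite criterion if and only if its cut points match up to a permutation, in the sense of Definition~\ref{d:cluster}.
\end{enumerate}
Statements (1) and (2) hold for jump accelerations as well. On the other hand, let $c$ be neither rational, nor quadratic, nor rich. Then there is an irreducible expanding interval map that has no finite criterion, and whose only irrational cut point is $\Gamma$-equivalent to $c$.
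\end{theorem}

Thus Panti's finite form survives for almost all cut points, and we know exactly which numbers can destroy it. For example, Euler's number $e$ can. Whether an algebraic number can is the open problem of whether all algebraic numbers of degree at least $3$ are rich.

As an application we consider Nakada's maps~\cite{nakada}
\[
T_\alpha(x)=\abs{1/x}-\bigl\lfloor\abs{1/x}+1-\alpha\bigr\rfloor,\qquad x\in[\alpha-1,\alpha].
\]
Let $\Omega_\alpha$ be the natural extension domain of~\cite{KSS}, and let $\Ecal$ be the set of $\alpha\in(0,1]$ such that $G^t(\alpha)\ge\alpha$ for all $t\ge1$.

\begin{corollary}\label{c:alpha}
Let $\alpha\in(0,1]$.
\begin{enumerate}
\item A quadratic irrational $\omega$ is purely periodic under $T_\alpha$ if and only if $(\omega,-1/\omega')\in\Omega_\alpha$. There are at most finitely many exceptions, and none unless $\alpha$ is quadratic.
\item $T_\alpha$ has a finite criterion if and only if $\alpha\notin\Ecal$ or $\alpha$ is quadratic.
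\item $T_\alpha$ has a dual map in one variable, in the sense of~\S\ref{s:dual}, if and only if its discontinuities do not match.
\end{enumerate}
\end{corollary}

Part~(3) confirms the link between duality and matching suggested at the end of~\cite[\S3]{panti}. The existence of geometric realizations is left open in~\cite[Remark~2.12(1)]{panti}. We show that an abstract continued fraction may have none, but always has one after a block recoding (Theorem~\ref{t:geom}).

Several ingredients have a history. Planar domains for general piecewise M\"obius maps are studied, from the measure-theoretic side, by Arnoux and Schmidt~\cite{AS}, and criteria like Theorem~\ref{t:B}(1) are known for Pisot $\beta$-expansions~\cite{BS}. That matching produces a finite product structure was shown by Katok and Ugarcovici for $(a,b)$-continued fractions~\cite{KU1}, and by Kraaikamp, Schmidt and Steiner for $T_\alpha$. In particular, given Corollary~\ref{c:alpha}(1), the case $\alpha\notin\Ecal$ of~(2) also follows from~\cite[Theorem~7]{KSS}. The analogue of~(3) for $(a,b)$-continued fractions is in~\cite[\S5]{KU2}. As for methods, the pigeonhole argument along a closed geodesic is classical (see~\cite{LV} for a general form), and our use of unambiguity follows~\cite[\S4]{panti} and~\cite{DLLS}. Our main tool, Theorem~\ref{t:tool}, adapts to non-Markov maps the words of minimal rank of automata theory~\cite{BPR}, known as magic words in symbolic dynamics~\cite[\S9.1]{LM}.

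The paper is organized as follows. In~\S\ref{s:def} we give the definitions and state Theorem~\ref{t:tool}. Two examples in~\S\ref{s:ex} show what goes wrong without our hypotheses. We prove Theorem~\ref{t:tool} in~\S\ref{s:tool}, and Theorems~\ref{t:A} and~\ref{t:B}(1) in~\S\ref{s:galois}. The rest of Theorem~\ref{t:B} is proved in~\S\ref{s:finite}. Geometric realizations and Corollary~\ref{c:alpha} are treated in~\S\ref{s:dual}.

\section{Gauss-type systems and the Farey tree}\label{s:def}

We recall some standard facts; see, e.g.,~\cite{series}. The vertices of the \emph{Farey tree} are the $\Gamma$-images of the triple $o=\{0,1,\infty\}$, two triples being adjacent if they share two points. The tree is trivalent, and $\Gamma$ acts transitively on its oriented edges, with finite vertex stabilizers. In geometric statements an element $\gamma\in\Gamma$ stands for the vertex $\gamma o$. Thus every ball contains finitely many elements of $\Gamma$.

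An oriented edge divides the vertices and the ends of the tree into those \emph{behind} it and those \emph{ahead} of it. The ends ahead of it fill a unimodular interval, that is, a $\Gamma$-image of $[0,\infty]$. Each point $x\in\PR$ has a right \emph{germ} $x^+$ and a left germ $x^-$, and a germ belongs to an interval if a corresponding one-sided neighborhood does. The group $\Gamma$ acts on germs. Every germ and every irrational number determines an end, and we refer to both as \emph{targets}. For irrational $y$, we have $\gamma_k\to y$ in the tree if and only if $\gamma_k(\infty)\to y$. Segments $[\gamma,\delta]$, rays $[\gamma,x)$ and $(y,\gamma]$, and lines $(y,x)$ are oriented from left to right.

Rich numbers form a dense $\Gamma$-invariant set. The partial quotients of a number record the left and right turns of a ray leading to it. Hence a ray leading to a rich number contains infinitely many $\Gamma$-images of any given oriented segment, in either direction.

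A point is \emph{free} if it is neither rational nor quadratic; its stabilizer is then trivial. The stabilizer of a quadratic irrational or rational germ $x$ is infinite cyclic. It translates a line ending at $x$, which is $(x',x)$ in the quadratic case. Consequently:
\begin{itemize}
\item[(F)] as $\gamma$ ranges within a bounded distance of that line, or of the ray $[o,x)$, the point $\gamma\m x$ takes finitely many values.
\end{itemize}

\begin{definition}\label{d:system}
A \emph{Gauss-type system} consists of a finite set of nodes and a set $\Acal$ of letters, possibly infinite. Each letter $a$ has an initial node $i$, a final node $j$, a matrix $D_a\in\Gamma$, and a set $X_a$ of irrationals. It leads from the \emph{state} $(i,x)$ to the state $(j,D_ax)$ whenever $x\in X_a$. The matrix of a path $w=a_0\ldots a_{t-1}$ between states is $D_w=D_{a_{t-1}}\cdots D_{a_0}$. The system is:
\begin{itemize}
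\item \emph{single-valued} if at most one letter leaves each state;
\item \emph{unambiguous} if any two nonempty paths with the same initial state, final state and matrix begin with the same letter;
\item \emph{tame} if there is $r$ such that $D_a\m$ is within distance $r$ of $[o,x)$ for all $a\in\Acal$ and $x\in X_a$.
\end{itemize}
\end{definition}

Single-valued systems are unambiguous, and systems with finitely many matrices are tame. The map of Theorem~\ref{t:A} is a single-valued system with one node, whose letters are the matrices it uses.

\begin{lemma}\label{l:tame}
The map of Theorem~\ref{t:A} is tame.
\end{lemma}
\begin{proof}
Otherwise there are $x_k\in Y$, with matrices $D_k$, such that the distance from $o$ to the ray $[D_k,D_kx_k)$ tends to infinity. This ray lies ahead of a distant edge pointing away from $o$. The unimodular interval of that edge contains $D_k(x_k)$ and $D_k(\infty)$, and its diameter in $\PR$ tends to $0$. Since $Y$ is bounded, $\abs{D_k(x_k)-D_k(\infty)}\to0$. This contradicts~\eqref{e:renyi}, because $\abs{D''(x)}/D'(x)^2=2/\abs{D(x)-D(\infty)}$.
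\end{proof}

Consider a path, finite or infinite, that is in the state $\xi=(i,x)$ at time $0$. Its \emph{positions} are defined by
\[
\gamma_0=1,\qquad\gamma_{t+1}=\gamma_tD_{a_t}\m ,
\]
so that its point at time $t$ is $\gamma_t\m x$. Tameness says that $\gamma_{t+1}$ is within $r$ of $[\gamma_t,x)$. An \emph{expansion} of $\xi$ is a path $a_0a_1\ldots$ whose positions accumulate at $x$. A \emph{past} of $\xi$ is a path $\ldots a_{-2}a_{-1}$; it \emph{comes from} the irrational $y$ if its positions accumulate at $y$. We set
\[
K(\xi)=\{y:\text{some past of $\xi$ comes from $y$}\}.
\]
A nonempty path $w$ from $\xi$ to itself is a \emph{cycle}, and it is \emph{repelling} if $\abs{D_w'(x)}>1$.

Any subset $\Jcal\subseteq\Acal$ defines a \emph{jump acceleration} $F_{\jump}$, which follows a path up to and including its first letter in $\Jcal$. We write $R(\xi)$ for the part of $K(\xi)$ given by pasts with $a_{-1}\in\Jcal$. The choice $\Jcal=\Acal$ gives back the original system, with $R=K$.

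\begin{remark}\label{r:panti}
In the notation of~\cite{panti}, an abstract continued fraction gives a tame system with $D_a=B_a\m$ and $X_a=B_a[H_j]\setminus\Qbb$. It is unambiguous because $\Acal$ is a code. By~\cite[Lemma~2.6]{panti} and its dual, every infinite forward path is an expansion, and $K(i,x)=K_i\setminus\Qbb$ for every irrational $x\in H_i$.
\end{remark}

\begin{definition}\label{d:interval}
An \emph{interval map} $F$ is a single-valued system with one node and finitely many letters, such that each $X_a$ is the set of irrationals in a nondegenerate interval and $F$ maps $Y=\bigcup X_a$ into itself. Then $F$ also acts on the germs in $Y$. For each target $x$ we define a partial map $\phi_x$ on $\Gamma$ by
\[
\phi_x(\gamma)=\gamma D_a\m\qquad\text{if }\gamma\m x\in X_a .
\]
The \emph{gain} from $\gamma$ to $\delta$ is $b_x(\gamma,\delta)=\dist(\gamma,z)-\dist(\delta,z)$, for any vertex $z$ close enough to $x$. We say that $F$ is \emph{expanding} if there is $m$ such that, for every $x\in Y$, we have $b_x(1,\phi_x^t(1))\ge1$ for some $t\le m$.
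\end{definition}

Note that $\phi_x$ maps its domain into itself, that $\phi_{gx}(g\gamma)=g\phi_x(\gamma)$ for $g\in\Gamma$, and that gains are additive. Any finite number of steps, and their gains, are the same for a germ and for all targets in a small one-sided neighborhood of it. In particular the expansion condition passes to germs.

\begin{lemma}\label{l:exp}
An interval map such that $Y$ is bounded and $\abs{F'}>1$ on $Y$ is expanding.
\end{lemma}
\begin{proof}
By compactness of $\overline Y$, it suffices to show that each target $x$ in $Y$ has positive gain at some time. Write $(c_t,d_t)$ for the bottom row of the matrix of the first $t$ steps.

Suppose that $x$ is irrational, or a germ at an irrational. A branch can have derivative $\pm1$ only at rational points, so $\abs{c_tx+d_t}$ decreases strictly. Hence $\abs{c_t}\to\infty$ and $\gamma_t(\infty)=-d_t/c_t\to x$. As steps are bounded, the orbit passes within a bounded distance of every vertex of $[o,x)$, and its gain is unbounded.

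Suppose that $x$ is a rational germ. Denominators do not increase along its orbit, so it reaches a periodic germ $z$. The matrix $D$ of the period fixes $z$ and has $\abs{D'}>1$ on the side of $z$. Hence $D\m$ maps small unimodular intervals that end at $z$ properly into themselves, and each period has the same positive gain.
\end{proof}

A \emph{trajectory} from an irrational $y$ to a target $x$ is a two-sided $\phi_x$-orbit, taken up to a shift of time, whose backward half accumulates at $y$. Thus $y\in K(x)$ if and only if some trajectory from $y$ to $x$ passes through $1$. We use the same description of $K(x)$, and the analogous one of $R(x)$, when $x$ is a germ. The following is our main technical tool.

\begin{theorem}\label{t:tool}
Let $F$ be an expanding interval map. There are a number $\rho$, an oriented segment $\sigma$, and a nonempty finite set $P\subset\Gamma$, lying within $\rho$ of $\sigma$, ahead of its first edge and behind its last, with the following properties.
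\begin{enumerate}
\item For each target $x$, every $\phi_x$-orbit $\gamma_0,\ldots,\gamma_t$ stays within $\rho$ of both $[\gamma_0,x)$ and $[\gamma_0,\gamma_t]$, and satisfies $t\le\rho\,(b_x(\gamma_0,\gamma_t)+\rho)$.
\item Let $x$ be a germ and $y$ an irrational, and let $(y,o]$ contain $g\sigma$, with $g\in\Gamma$, at distance greater than $\rho$ from $o$. Every trajectory from $y$ to $x$ through $1$ visits $gP$ before $1$. Conversely, every element of $gP$ whose $\phi_x$-orbit contains $1$ lies on a trajectory from $y$ to $x$.
\item If $y$ is rich and $x$ is a germ at a point other than $y$, then there are exactly $\abs P$ trajectories from $y$ to $x$, and they are pairwise disjoint.
\end{enumerate}
\end{theorem}

We call the oriented segments $g\sigma$ \emph{markers}. By~(2), whatever lies behind a marker has no influence on whether $y\in K(x)$. This is our substitute for the Markov property. Before proving the theorem we give two examples.

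\section{Two examples}\label{s:ex}

The first example shows that expansion cannot replace condition~\eqref{e:renyi}.

\begin{example}\label{x:wild}
Let $A_j(x)=1/(j+x)$, let $\theta=[0;\overline1]$, and set $\omega_k=A_{k+2}(\theta)$ for $k\ge0$. On the interval $A_{k+3}A_1^{m_k}[0,1]$ replace the Gauss map by the branch $A_{k+2}A_1^{-m_k}A_{k+3}\m$, where $m_k\ge1$ is so large that this branch expands by a factor of at least $2$. Then $\omega_{k+1}\mapsto\omega_k$ and $\omega_0\mapsto\theta\mapsto\theta$, so $\omega_0$ is not periodic. The matrix of the path from $\omega_k$ to $\omega_0$ sends $\infty$ to
\[
A_2A_1^{-(m_0+\cdots+m_{k-1})}(-k-2).
\]
The iterates of $A_1\m$ converge to $\theta'$ uniformly on $(-\infty,-1]$, so these points converge to $\omega_0'$. Hence $\omega_0'\in K(\omega_0)$.
\end{example}

The second shows that Theorem~\ref{t:B}(1) does not extend to all maps covered by Theorem~\ref{t:A}, even when all branches are full.

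\begin{example}\label{x:dense}
Let $F(x)=G^{a_1}(x)$, where $x=[0;a_1,a_2,\ldots]$. Each branch sends $\infty$ to a point $\le-1$, so~\eqref{e:renyi} holds. The map erases a \emph{codeword}, meaning a block whose length equals its first entry. Every block $u$ is a prefix of a concatenation of codewords, and every block $v$ is a suffix of the codeword $(\abs v+1,v)$. Hence some $F$-periodic number has a period that begins with $u$ and ends with $v$. By Theorem~\ref{t:classic}, the pairs $(\omega,\omega')$ with $\omega$ periodic are dense in $[0,1]\times(-\infty,-1]$. This rectangle also contains the pairs of all the numbers $[0;\overline{1,2k}]$. None of these is periodic, since its image $[0;\overline{2k,1}]$ is fixed. So no closed planar set characterizes pure periodicity, even up to finitely many exceptions.
\end{example}

\section{Proof of Theorem~\ref{t:tool}}\label{s:tool}

Let $r=\max_a\dist(o,D_a)$, which bounds the length of every step, and let $\kappa=mr+1$. An orbit $\gamma_0,\ldots,\gamma_t$ splits into blocks of at most $m$ steps, each with gain at least $1$, followed by fewer than $m$ further steps. Therefore
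\begin{equation}\label{e:gain}
b_x(\gamma_0,\gamma_t)\ge t/m-\kappa .
\end{equation}
Since we are in a tree, the orbit passes within $r$ of every vertex of $[\gamma_0,\gamma_t]$.

Fix $k\le t$, and let $p$ be the vertex of $[\gamma_0,x)$ nearest to $\gamma_k$. It lies on $[\gamma_0,\gamma_k]$, so some $\gamma_i$ with $i\le k$ is within $r$ of $p$. Then
\[
-\kappa\le b_x(\gamma_i,\gamma_k)\le r-\dist(p,\gamma_k),
\]
and $\dist(p,\gamma_k)\le r+\kappa$. Next let $q$ be the vertex of $[\gamma_0,\gamma_t]$ nearest to $\gamma_k$. It lies on both $[\gamma_0,\gamma_k]$ and $[\gamma_k,\gamma_t]$, so there are $i\le k\le j$ with $\gamma_i$ and $\gamma_j$ within $r$ of $q$. By~\eqref{e:gain} we have $j-i\le m(2r+\kappa)$, which bounds $\dist(q,\gamma_k)$. This proves~(1), for a suitable $\rho\ge r$.

It follows that every forward $\phi_x$-orbit is injective and converges to $x$. It also follows that every trajectory from $y$ to $x$ stays within $\rho$ of the line $(y,x)$ and converges to $y$ in the past. The next lemma produces trajectories as limits.

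\begin{lemma}\label{l:limit}
Let $x_k$ and $x$ be targets. Assume either that $x_k=x$ for all $k$, or that $x$ is a germ and $x_k$ tends to $x$ from its side. Suppose that $\delta_k\to y$, with $y$ irrational, and that the $\phi_{x_k}$-orbit of $\delta_k$ contains $\gamma$. Then $\gamma$ lies on a trajectory from $y$ to $x$. If the orbits enter $\gamma$ by letters in $\Jcal$, so does the trajectory.
\end{lemma}
\begin{proof}
The paths from $\delta_k$ to $\gamma$ have lengths tending to infinity. There are finitely many letters, so a subsequence of these paths, read backwards, converges to a $\phi_x$-orbit $\ldots,\gamma_{-1},\gamma_0=\gamma$. Each $\gamma_t$ is within $\rho$ of $[\delta_k,x_k)$ for infinitely many $k$. Hence $y$ and $x$ are different ends, and $\gamma_t$ is within $\rho$ of $(y,x)$. By~\eqref{e:gain}, $\gamma_t\to y$ as $t\to-\infty$.
\end{proof}

In particular $K(x)$ and $R(x)$ are relatively closed in the irrationals.

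Let $x$ be a germ, and let $e,e'$ be edges, in this order, of a ray leading to $x$. Follow each $\phi_x$-orbit that starts behind $e$ until it is ahead of $e'$ for the first time, and let $P_x(e,e')$ be the set of elements so reached. These lie within $r$ of $e'$, so the set is finite. It can only shrink when $e$ is moved backwards.

The set is nonempty. Indeed, let $f$ be an edge whose interval lies in $\overline Y$, and let $\gamma$ send $f$ to an edge far behind $e$ that points to $x$. Then $\gamma$ is behind $e$ and $\gamma\m x\in Y$.

Each orbit used in the definition may be restarted at its last position behind $e$, which is within $r$ of $e$. Thus only finitely many steps matter, and $P_x(e,e')$ is the same for all germs in a one-sided neighborhood of $x$.

Now choose $x_0,e,e'$ so that $P=P_{x_0}(e,e')$ has the least possible cardinality. Choose an edge $e''$ ahead of $e'$, pointing away from $e'$ and at distance greater than $r$ from it, such that $P_x(e,e')=P$ for all germs $x$ ahead of $e''$. Let $\sigma$ be the segment with first edge $e$ and last edge $e''$. The set $P$ is placed as the theorem requires.

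\smallskip\noindent\emph{Claim.} Let the line $(y,x)$ contain $g\sigma$. Then each trajectory from $y$ to $x$ first gets ahead of $ge'$ at an element of $gP$, each element of $gP$ lies on such a trajectory, and the orbits of distinct elements of $gP$ are disjoint.

\smallskip\noindent\emph{Proof of Claim.} The first statement holds because $P_x(ge,ge')=gP$. For every edge $e_0$ of the line behind $ge$ we have $P_x(e_0,ge')\subseteq gP$, and minimality forces equality. So each element of $gP$ is reached from behind every such $e_0$, and Lemma~\ref{l:limit} gives the second statement. If two of the orbits met, then $P_x(ge,e_1)$ would have fewer than $\abs P$ elements for an edge $e_1$ close enough to $x$. This proves the Claim.
\smallskip

In the situation of~(2), all vertices behind $ge''$ are farther than $\rho$ from $o$. If a trajectory from $y$, or an orbit from $gP$, passes through $1$, then~(1) shows that $x$ is ahead of $ge''$. Hence $(y,x)$ contains $g\sigma$, and the Claim yields~(2).

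In the situation of~(3), the line $(y,x)$ contains markers arbitrarily close to $y$. If two distinct trajectories met, they would have a first common element. They would then visit distinct elements of $gP$, for a marker $g\sigma$ close enough to $y$, contradicting the Claim. So the trajectories are pairwise disjoint, and by the Claim they are in bijection with $gP$.\qed

\section{The Galois theorem}\label{s:galois}

Every Gauss-type system has a multivalued \emph{dual map} $F^\sharp$ on the pairs $(\xi,y)$ with $y\in K(\xi)$. If a past of $\xi$ comes from $y$, and its last letter $a$ leads from $\eta$ to $\xi$, then $(\eta,D_a\m y)$ is a value of $F^\sharp$ at $(\xi,y)$. In the setting of Remark~\ref{r:panti} only the node of $\xi$ matters, and we recover the dual map of~\cite{panti} on the disjoint union of the $K_i$.

\begin{theorem}\label{t:galois}
Let $\xi=(i,\omega)$ be a state of a tame and unambiguous system, with $\omega$ quadratic, and let $\Jcal\subseteq\Acal$. Assume that the system is single-valued or that $\xi$ has an expansion. The following are equivalent.
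\begin{itemize}
\item[(i)] $\xi$ has a repelling cycle ending in $\Jcal$; that is, $\xi$ is a repelling periodic point of $F_{\jump}$.
\item[(ii)] $\omega'\in R(\xi)$.
\end{itemize}
If they hold and $w$ is the shortest cycle at $\xi$, then $ww\ldots$ is the only expansion of $\xi$, and $\ldots ww$ is its only past that comes from $\omega'$. The pair $(\xi,\omega')$ then has a unique $F^\sharp$-orbit, which runs backwards through the states of the cycle and their conjugates. The first-return map of $F^\sharp$ to $\{(\eta,y):y\in R(\eta)\}$ does the same for the cycle of $F_{\jump}$.
\end{theorem}
\begin{proof}
If $w$ is a repelling cycle, then $\omega'$ is the attracting fixed point of $D_w$, so $\ldots ww$ comes from $\omega'$. Thus (i) implies (ii). We prove the converse in three steps.

\smallskip\noindent\emph{Step 1: all cycles at a quadratic state are powers of the shortest one.}
By unambiguity and induction, if two paths have the same initial state, final state and matrix, then one is a prefix of the other. Let $u$ be a shortest cycle at the given state and $v$ any other. Their matrices commute, since the stabilizer is cyclic, and so $uv=vu$. Hence $u$ is a prefix of $v$. The rest of $v$ is empty or a cycle, and we conclude by induction.

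\smallskip\noindent\emph{Step 2: pasts from $\omega'$ and expansions are eventually periodic.}
Let $\Lambda$ be the line $(\omega',\omega)$, and take a past of $\xi$ that comes from $\omega'$. For each of the infinitely many edges $e$ of $\Lambda$ that have $o$ ahead, some step goes from a position $\gamma_t$ behind $e$ to a position $\gamma_{t+1}$ ahead of $e$. The part of $[\gamma_t,\omega)$ ahead of $e$ is contained in $\Lambda$. By tameness, $\gamma_{t+1}$ is within $r$ of $\Lambda$.

A step crosses finitely many edges, so the past is within $r$ of $\Lambda$ at infinitely many times. By~(F), it visits some state $\eta$ infinitely often. By Step~1 it has the form $\ldots uuv$, where $u$ is the shortest cycle at $\eta$. Its positions are at bounded distance from the elements $D_vD_u^k$, and these can accumulate at $\omega'$ only if $u$ is repelling.

The same argument, with the edges of $\Lambda$ that have $o$ behind, shows that every expansion of $\xi$ has the form $\tilde v\tilde u\tilde u\ldots$, where $\tilde u$ is the shortest cycle at some state $\tilde\eta$ and is repelling.

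\smallskip\noindent\emph{Step 3: the two cycles coincide.}
If the system is single-valued, then $v$ is a prefix of $uu\ldots$, so $\xi$ lies on the repelling cycle $u$. In all cases, therefore, $\xi$ has an expansion. Take any one, write it as above, and let $z=v\tilde v$. The matrices $D_zD_uD_z\m$ and $D_{\tilde u}$ fix the point of $\tilde\eta$ and are repelling there. So they are positive powers of one generator of its stabilizer, and for some $p,q\ge1$ the paths $u^pz$ and $z\tilde u^q$ have the same matrix.

One of these two paths is a prefix of the other. The remainder is a path from $\tilde\eta$ to itself with matrix $1$, and it is empty by Step~1. Hence $u^pz=z\tilde u^q$, and $z\tilde u\tilde u\ldots=uu\ldots$. The past followed by the expansion is thus the periodic path $\ldots uuu\ldots$. So $\xi$ has a repelling cycle, the past is $\ldots ww$, and the expansion is $ww\ldots$.

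\smallskip
If (ii) holds, the past can be chosen to end in $\Jcal$, and (i) follows. Since the past and the expansion were arbitrary, both are unique. The statements on $F^\sharp$ follow by applying this uniqueness at each state of the cycle.
\end{proof}

Theorem~\ref{t:A} follows by Lemma~\ref{l:tame}. By Remark~\ref{r:panti}, we also recover the characterizations of~\cite[Theorems~5.1 and~6.3]{panti} on the disjoint union of the $H_i$.

For the rest of this section and in the next one, $F$ is an expanding interval map. Its cycles at irrational points and germs are repelling, because forward orbits converge to their targets. Call a quadratic irrational \emph{exceptional} if it, or one of its germs, lies on a cycle that passes through a cut point. There are finitely many exceptional numbers, and none unless some cut point is quadratic. The \emph{planar domain} of $F_{\jump}$ is
\[
\Omega=\overline{\{(D_wx,D_w\infty):x\in Y,\ \text{$w$ is a path from $x$ ending in $\Jcal$}\}}.
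\]

\begin{theorem}\label{t:closed}
For a quadratic irrational $\omega$ that is not exceptional, the following are equivalent: $\omega$ is purely periodic under $F_{\jump}$; $\omega'\in R(\omega^+)$; $\omega'\in R(\omega^-)$; $(\omega,\omega')\in\Omega$.
\end{theorem}
\begin{proof}
The action on irrational germs is a single-valued system with the two nodes $\pm$, so Theorem~\ref{t:galois} applies to it. A cycle that avoids the cut points, run twice, is a cycle for the point and for both its germs. Hence the first three conditions are equivalent.

If $w$ is a cycle at $\omega$ ending in $\Jcal$, then $(\omega,D_w^k\infty)\to(\omega,\omega')$, and this pair is in $\Omega$. Conversely, let paths $w_k$ end in $\Jcal$ at points $x_k$, with $(x_k,D_{w_k}\infty)\to(\omega,\omega')$. Passing to a subsequence, either $x_k=\omega$ for all $k$ or $x_k$ tends to $\omega$ from one side. The $\phi_{x_k}$-orbit of $D_{w_k}$ contains $1$, and $D_{w_k}\to\omega'$. By Lemma~\ref{l:limit}, $\omega'$ belongs to $R(\omega)$, $R(\omega^+)$ or $R(\omega^-)$. In each case $\omega$ is purely periodic.
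\end{proof}

\section{Finite criteria and matching}\label{s:finite}

In our notation, a cut point $c$ matches if both its germs are in $Y$ and $\phi_{c^+}^p(1)=\phi_{c^-}^q(1)$ for some $p,q\ge1$. For $\gamma\ne1$, let $W_\gamma$ be the set of germs $x$ such that the $\phi_x$-orbit of $\gamma$ contains $1$. By Theorem~\ref{t:tool}(1), finitely many words can lead from $\gamma$ to $1$, so $W_\gamma$ is a finite union of intervals. An \emph{endpoint} of such a set is a point that has exactly one germ in it.

\begin{lemma}\label{l:end}
Every endpoint $x$ of $W_\gamma$ can be written as $x=\delta c$, with $c$ a cut point, in such a way that:
\begin{enumerate}
\item $\delta$ is within $\rho$ of $[\gamma,o]$, and $o$ is within $\rho$ of $[\delta,x^+)$ or of $[\delta,x^-)$;
\item if $c$ is rational, quadratic or matching, then $x$ belongs to a finite set that does not depend on $\gamma$.
\end{enumerate}
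\end{lemma}
\begin{proof}
Say $x^+\in W_\gamma$ and $x^-\notin W_\gamma$, and let $\gamma=\gamma_0,\ldots,\gamma_t=1$ be the $\phi_{x^+}$-orbit. If $\phi_{x^-}(\gamma)$ is undefined, put $k=0$. Otherwise let $k$ be the largest index such that $\gamma_k$ is on the $\phi_{x^-}$-orbit of $\gamma$. Then $k<t$, and the two maps disagree at $\delta=\gamma_k$. So $c=\delta\m x$ is a cut point, and Theorem~\ref{t:tool}(1) gives~(1).

By~(1), $\delta\m$ is within $\rho$ of $[o,c^+)$ or $[o,c^-)$. If $c$ is rational or quadratic, (F) leaves finitely many possibilities for $\delta c$. If $c$ matches, the two orbits of $\delta$ meet again after a bounded number of steps. By the choice of $k$, the difference $t-k$ is smaller than that number, and there are finitely many possibilities for $\delta$.
\end{proof}

\begin{theorem}\label{t:suff}
Suppose that every free cut point is rich or matching. Then $K$ is piecewise constant: there is a finite set $E$ such that $K(x)$ is the same for all germs $x$ in each component of $\PR\setminus E$.
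\end{theorem}
\begin{proof}
Call $\gamma\ne1$ \emph{clean} if $[\gamma,o]$ contains no marker at distance greater than $\rho$ from both $\gamma$ and $o$. Let $E$ be the set of endpoints of all sets $W_\gamma$ with $\gamma$ clean.

We show that $E$ is finite. By Lemma~\ref{l:end} we need only consider endpoints $x=\delta c$ with $c$ rich. Fix a marker in $[o,c)$ at distance greater than $2\rho$ from $o$, and let it end at distance $s$ from $o$. Suppose that $\dist(\delta,o)>s+\rho$. The ray $[\delta,x)=\delta[o,c)$ passes within $\rho$ of $o$, so its first $s$ edges belong to $[\delta,o]$. Hence $[\delta,o]$ contains a marker farther than $2\rho$ from $\delta$ and farther than $\rho$ from $o$. Since $\delta$ is within $\rho$ of $[\gamma,o]$, this marker lies in $[\gamma,o]$, farther than $\rho$ from $\gamma$. This is impossible for clean $\gamma$. Thus $\dist(\delta,o)\le s+\rho$, and $E$ is finite.

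Let $x,\tilde x$ be germs in one component of $\PR\setminus E$. They belong to the same sets $W_\gamma$ with $\gamma$ clean. Given $y\in K(x)$, we show that $y\in K(\tilde x)$.

Suppose first that $(y,o]$ contains markers farther than $\rho$ from $o$, and let $g\sigma$ be the nearest of them to $o$. By Theorem~\ref{t:tool}(2), $x\in W_\gamma$ for some $\gamma\in gP$. The segment $[\gamma,o]$ is ahead of the first edge of $g\sigma$, and joins $(y,o]$ after at most $\rho$ edges. By the choice of $g\sigma$, the element $\gamma$ is clean. So $\tilde x\in W_\gamma$, and $y\in K(\tilde x)$ by Theorem~\ref{t:tool}(2) again.

Suppose now that there is no such marker. Take a trajectory $(\gamma_t)$ from $y$ to $x$ with $\gamma_0=1$. By Theorem~\ref{t:tool}(1), each $\gamma_t$ with $t<0$ is within $\rho$ of $(y,o]$, and is therefore clean. So $\tilde x\in W_{\gamma_t}$ for all $t<0$, and $y\in K(\tilde x)$ by Lemma~\ref{l:limit}.
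\end{proof}

The next lemma completes the proof of Theorem~\ref{t:B}(2). We write $L(x)=x/(x+1)$ and $N(x)=x+1$.

\begin{lemma}\label{l:ifs}
If $K$ is piecewise constant, then every $F_{\jump}$ has a finite criterion, valid for all quadratic irrationals that are not exceptional. The $H_i$ are intervals. Each $K_i$ is a union of at most three $\Gamma$-images of components of the attractor of a finite graph-directed IFS with maps $L$ and $N$.
\end{lemma}
\begin{proof}
The set $R(x)$ is the union of the sets $D_aK(D_a\m x)$ over the letters $a\in\Jcal$ with $D_a\m x\in X_a$. So $R$ is piecewise constant too. Let the $H_i$ be the closures of its intervals of constancy, and the $K_i$ the closures of the corresponding values. Closing $R(x)$ adds only rational points, so Theorem~\ref{t:closed} gives~\eqref{e:finite}.

Let $M\in\Gamma$ be such that $M[0,\infty]$ is the interval of an edge $e$ pointing away from $o$. Consider the sets $Z(M,x)=M\m R(x)\cap[0,\infty]$. A trajectory that comes from a point of $M[0,\infty]$ must cross $e$ before it reaches $1$. Hence
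\[
Z(M,x)=\bigcup_\gamma M\m\gamma K(\gamma\m x)\cap[0,\infty],
\]
where $\gamma$ ranges over the elements within $r$ of $e$ whose $\phi_x$-orbit enters $1$ by a letter in $\Jcal$. The matrices $M\m\gamma$ lie in a fixed finite set, and $K$ has finitely many values. So there are finitely many sets $Z(M,x)$. They satisfy
\[
Z(M,x)=L\,Z(ML,x)\cup N\,Z(MN,x),
\]
and so do their closures. The nonempty closures therefore form the attractor of a finite graph-directed IFS. Finally, the intervals of the three edges leaving $o$ cover $\PR$.
\end{proof}

We turn to necessary conditions. For irrational $y$, let $H_y$ be the set of germs $x$ with $y\in R(x)$.

\begin{lemma}\label{l:strip}
Let $y$ be rich. Then $H_y$ is a finite union of intervals, and $H_{\tilde y}=H_y$ for all irrationals $\tilde y$ near $y$. Call the endpoints of these sets, as $y$ ranges over rich numbers, \emph{break points}. If $F_{\jump}$ has a finite criterion, then there are finitely many break points.
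\end{lemma}
\begin{proof}
Choose a marker $g\sigma$ in $(y,o]$ farther than $\rho$ from $o$. By Theorem~\ref{t:tool}(2), $H_y$ consists of the germs $x$ such that the $\phi_x$-orbit of some element of $gP$ enters $1$ by a letter in $\Jcal$. This is a finite union of intervals, and the same marker serves for all $\tilde y$ in a neighborhood $V$ of $y$.

Assume a finite criterion~\eqref{e:finite}. Boundaries of closed sets are nowhere dense, so there is an open interval $V'\subseteq V$ that, for each $i$, is contained in $K_i$ or disjoint from it. Let $H$ be the union of the $H_i$ with $V'\subseteq K_i$. For all but finitely many quadratic $\omega$ with $\omega'\in V'$, Theorem~\ref{t:closed} shows that $\omega\in H$ if and only if $\omega^+\in H_y$. These $\omega$ are dense, because the pairs $(a+b\sqrt2,a-b\sqrt2)$ with $a,b\in\Qbb$ are dense in the plane. Hence the closed set $H$ contains every interval of $H_y$, and no interval disjoint from $H_y$. So $H$ determines $H_y$, and there are finitely many possibilities for $H$.
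\end{proof}

\begin{definition}\label{d:cluster}
The map $F$ is \emph{irreducible} if, for each interval $U\subseteq Y$, every germ in $Y$ is an iterated image of a germ in $U$.

Let $c$ be a free cut point, and let $\Delta$ be the finite set of those $\gamma$ for which $\gamma\m c$ is a cut point. Given a rich $y\ne c$, take the first element in $\Delta$ of each trajectory from $y$ to $c^+$ that meets $\Delta$. We call the resulting set $S$ a \emph{cluster}. It \emph{matches} if there is a permutation $\pi$ of $S$ such that the $\phi_{c^+}$-orbit of each $\gamma\in S$ has a common tail with the $\phi_{c^-}$-orbit of $\pi\gamma$. The cut points \emph{match up to a permutation} if all clusters match.
\end{definition}

Thus the right orbit of one cut point may merge with the left orbit of an equivalent one. There are finitely many clusters.

\begin{theorem}\label{t:iff}
For an irreducible expanding interval map $F$ the following are equivalent.
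\begin{itemize}
\item[(i)] $F$ has a finite criterion.
\item[(ii)] The cut points match up to a permutation.
\item[(iii)] $K$ is piecewise constant.
\end{itemize}
If the free cut points are pairwise inequivalent under $\Gamma$, then (ii) says that each of them matches.
\end{theorem}
\begin{proof}
Here $\Jcal=\Acal$. We first show that (ii) holds if and only if there are finitely many break points. Each break point is an endpoint of some $W_\gamma$. By Lemma~\ref{l:end} it is equivalent to a cut point, and only finitely many break points are rational or quadratic.

Fix $c,\Delta,y,S$ as in Definition~\ref{d:cluster}. Let $O^\pm$ be the union of the trajectories from $y$ to $c^\pm$, and $S^\pm$ the union of the forward $\phi_{c^\pm}$-orbits of the elements of $S$. The maps $\phi_{c^+}$ and $\phi_{c^-}$ agree off $\Delta$. So the two families of trajectories agree up to and including their first visits to $\Delta$. By Theorem~\ref{t:tool}(3), the symmetric difference $O^+\triangle O^-$ equals $S^+\triangle S^-$.

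If $S$ matches, this set is finite. Conversely, if it is finite, then each $\phi_{c^+}$-orbit from $S$ meets some $\phi_{c^-}$-orbit from $S$ after both have left $\Delta$ for good, and the two coincide from there on. Disjointness makes this correspondence injective, so $S$ matches.

Now $\gamma\in O^+\triangle O^-$ means that $\gamma\m c$ is an endpoint of $H_{\gamma\m y}$. Hence the break points in $\Gamma c$ are the points $\gamma\m c$ with $\gamma\in S^+\triangle S^-$ for some cluster $S\subseteq\Delta$. As $c$ is free, there are finitely many of them if and only if all these clusters match. This proves our first assertion, and (i) implies (ii) by Lemma~\ref{l:strip}.

Assume (ii). Then the set of rich numbers in $K(x)$ is piecewise constant, and (iii) follows once this set is shown to be dense in $K(x)$. Translating any trajectory given by Theorem~\ref{t:tool}(3), we find a rich $y$ such that $H_y$ contains an interval. By irreducibility, every germ in $Y$ has a past that comes from a rich number. Let now $(\gamma_t)$ be a trajectory from an arbitrary $y\in K(x)$ to $x$, with $\gamma_0=1$. Each $\gamma_t$ with $t<0$ also lies on a trajectory from some rich $y_t$ to $x$, and so $y_t\in K(x)$. Since $\gamma_t$ is within $\rho$ of $(y_t,x)$ and tends to $y$, we have $y_t\to y$. This proves (iii), which implies (i) by Lemma~\ref{l:ifs}.

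If the free cut points are pairwise inequivalent, then $\Delta=\{1\}$. A germ of $c$ has a past that comes from a rich number, so $\{1\}$ is a cluster. It matches precisely when $c$ does.
\end{proof}

We can now prove the last statement of Theorem~\ref{t:B}.

\begin{theorem}\label{t:sharp}
Let $c$ be free and not rich. There is an irreducible expanding interval map on $[0,1]$ that has no finite criterion, and whose only irrational cut point lies in $\Gamma c$.
\end{theorem}
\begin{proof}
Let $\Phi(x)=x/(1-x)$ on $[0,1/2]$ and $\Phi(x)=(2x-1)/x$ on $[1/2,1]$. We describe points by their itineraries in $\{0,1\}^{\mathbb N}$, so that $\Phi$ is the shift and the order is lexicographic. We may assume $c\in(0,1)$. As $c$ is not rich, its itinerary $\mathbf c$ omits some word $u_0$. Let $u=0^k1u_01$, with $k>\abs{u_0}$. The block $0^k$ occurs in $u$ only at the start, so no proper suffix of $u$ is a prefix of $u$. Hence $u$ occurs in $u\mathbf c$ only at the start.

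Let $c^*\in\Gamma c$ have itinerary $u\mathbf c$, and let $U$ be the interval of points greater than $c^*$ whose itinerary begins with $u$. Put $F=\Phi$ on $U$ and $F=\Phi^2$ elsewhere. This map is expanding by Lemma~\ref{l:exp}, and $c^*$ is its only irrational cut point. The right germ of $c^*$ visits the odd shifts of $c^*$, and the left germ visits the even ones. All these shifts are distinct, so $c^*$ does not match.

It remains to check irreducibility. Choose $j$ such that $\abs u+j$ is odd and all points beginning with $u1^j$ lie in $U$. Take any word $v$ and any germ $x$, and consider the germ $vu1^jx$. Its orbit erases one or two symbols at a time, and exactly one at $u1^jx$. So at some time it has erased precisely $v$ and the first symbol of $u$. No further copy of $u$ begins before $x$, and an even number of symbols remains. Thus the orbit reaches $x$. Theorem~\ref{t:iff} now applies.
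\end{proof}

\section{Geometric realizations and $\alpha$-continued fractions}\label{s:dual}

The dual map of~\S\ref{s:galois} always exists, but it reads the state as well as $y$. We finally ask when it is a map of $y$ alone.

We begin with the setting of~\cite[\S2]{panti}. A letter is $a=i\sigma j$, where $\sigma$ is now a word in $l,n,f$. These symbols stand for $L$, $N$ and $x\mapsto1/x$, and $\ell(a)$ is the number of symbols $l$ and $n$ in $\sigma$. An abstract continued fraction is a finite code of such letters, with strongly connected graph, whose incidence matrix with weights $2^{-\ell(a)}$ has spectral radius $1$. Each node is given a unimodular interval $I_i$, identified with a matrix in $\PSL_2\Zbb$, and $B_a=I_i\sigma I_j\m$. Then $H_i\subseteq I_i$, and $K_i$ lies in the complementary interval. The choice of the $I_i$ is a \emph{geometric realization} if the map has the same set of values at $(i,x)$ and $(j,x)$ whenever $x\in H_i\cap H_j$, and likewise for the dual map on $K_i\cap K_j$.

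Let $\Acal$ have $\nu$ nodes. Its \emph{block presentation} has as nodes the paths of length $\nu$ in the graph of $\Acal$. Each path $a_0\ldots a_\nu$ gives a letter from $a_0\ldots a_{\nu-1}$ to $a_1\ldots a_\nu$, which carries the word of $a_0$. The two systems have conjugate symbolic dynamics.

\begin{theorem}\label{t:geom}
The abstract continued fraction $\{0l1,0n1,1l2,1n2,2lf0,2nf0\}$ has no geometric realization. The block presentation of any abstract continued fraction is an abstract continued fraction that has one.
\end{theorem}
\begin{proof}
The example is a prefix code whose weighted incidence matrix is a cyclic permutation matrix. Each $H_i$ is all of $I_i$, and each $K_i$ is all of the complementary interval. The branches at node $2$ reverse orientation, while those at nodes $0$ and $1$ preserve it. In a geometric realization, therefore, $I_2$ overlaps neither $I_0$ nor $I_1$, and so $I_2\subseteq K_0\cap K_1$. But the dual branches reverse orientation at node $0$ and preserve it at node $1$, so they cannot agree on $I_2$.

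The block presentation is strongly connected. It is a code, because a path in it is determined by its final node and the underlying path of $\Acal$. If $(v_i)$ is a positive fixed vector of the weighted incidence matrix of $\Acal$, then $w\mapsto2^{-\ell(w)}v_j$, where $j$ is the final node of $w$, is one for the new matrix. So the spectral radius is again $1$.

A path $w$ of length $\nu$ contains a closed path. Hence $\ell(w)\ge1$, since a closed path with $\ell=0$ would equal its own cube, which is impossible in a code. It follows that $H_w$ lies in a proper subinterval of $I_w$. So $H_w\cup K_w$ misses an open interval, and is contained in a unimodular one. Replacing $I_w$ by $gI_w$ replaces $H_w,K_w$ by $gH_w,gK_w$ and leaves the other sets unchanged~\cite[Remark~2.12(7)]{panti}. As $\PSL_2\Zbb$ is transitive on unimodular intervals, we can make the sets $H_w\cup K_w$ pairwise disjoint. This realization is geometric.
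\end{proof}

We conclude with the proof of Corollary~\ref{c:alpha}. Extend $T=T_\alpha$ to $[-1,1]$ by the same formula, with $T(0)=0$. Its branches are $D_a(x)=\varepsilon/x-k$, indexed by the digits $a=(\varepsilon,k)$; the germs at $0$ have no image. Define
\[
F(x)=x/(1-\abs x)\ \text{ if }\abs x<1/2,\qquad F(x)=T(x)\ \text{ if }1/2<\abs x<1 .
\]
This is an expanding interval map by Lemma~\ref{l:exp}, and its only possibly irrational cut points are $\pm1/(1+\alpha)$. If $\Jcal$ consists of the branches with $\abs x>1/2$, then $F_{\jump}=T$, with the same matrices. A past of $F$ with finitely many letters in $\Jcal$ converges to a rational. Hence the pasts that define $R$ are the pasts of $T$, and their germs all lie in $[\alpha-1,\alpha]$.

\begin{proof}[Proof of Corollary~\ref{c:alpha}(1)]
By definition, $\Omega_\alpha$ is the closure of the union of the orbits of the points $(x,0)$, $x\in[\alpha-1,\alpha)$, under $(x,v)\mapsto(Tx,1/(k+\varepsilon v))$. In the coordinate $y=-1/v$ these orbits consist of the pairs $(D_wx,D_w\infty)$, together with pairs that have $y=\infty$. So $\Omega_\alpha$ contains the pairs of all periodic quadratic irrationals.

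Every discontinuity is mapped to $\alpha-1$, and no nonzero rational is periodic. Hence a rational orbit meets at most one discontinuity, and its paths are also paths from nearby irrationals. Thus, apart from points with $y=\infty$, the set $\Omega_\alpha$ is contained in $\Omega$. Theorem~\ref{t:closed} concludes the proof.
\end{proof}

For each digit $a$, let $K^a$ be the closure of the set of conjugates of the periodic quadratic irrationals whose period ends with $a$. We say that $T$ \emph{has a dual map in one variable} if the sets $K^a$ have pairwise disjoint interiors. That map is $y\mapsto D_a\m y$ on $K^a$, and it reverses the periods.

The two germs at a discontinuity $\pm1/(k+\alpha)$ are sent to $\alpha^-$ and $(\alpha-1)^+$, by matrices that differ by the translation $N\m$. So either all discontinuities match or none does. Here matching means that two paths of $T$ from the two germs have equal matrices, as in the strong cycle property of~\cite{KU2}.

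\begin{lemma}\label{l:alt}
For every $\alpha$, either the discontinuities match or
\begin{itemize}
\item[(M)] $\alpha^-$ is the only left germ in the $T$-orbits of $\alpha^-$ and $(\alpha-1)^+$.
\end{itemize}
Condition (M) holds if $\alpha\in\Ecal$, and the discontinuities match if $\alpha\notin\Ecal$ is free.
\end{lemma}
\begin{proof}
We use the following facts from~\cite[Theorem~5 and the comments after it]{KSS}; see also~\cite{CT}. If $\alpha\in\Ecal$, then $T^t(\alpha-1)$ and $T^t(\alpha)$ are negative for all $t\ge1$. The complement of $\Ecal$ is a union of nondegenerate intervals. On each of them the first $p\ge0$ digits of $\alpha-1$ and the first $q\ge1$ digits of $\alpha$ are constant, and have sign $-1$ except for the first digit of $\alpha$. The points $z=T^p(\alpha-1)$ and $\tilde z=T^q(\alpha)$ either are both $0$, or have digits $(\varepsilon,k)$ and $(-\varepsilon,k+\varepsilon)$ and the same image.

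Note that $T(x^+)=(Tx)^+$ for $x<0$, and $T(x^-)=(Tx)^+$ for $x>0$, with the digit of $x$ in both cases. This gives (M) for $\alpha\in\Ecal$. For other $\alpha$, it shows that the two orbits reach $z^+$ and $\tilde z^+$ through right germs only.

We have $\tilde z=W(z)$, where $W(x)=-x/(1+x)$. Since this holds on an interval of parameters, the matrices $U,\tilde U$ of the two strings of digits satisfy $\tilde U=WUN\m$. If $z=0$, the orbits stop and (M) holds. If $z$ is a discontinuity, then so is $\tilde z$; both orbits return to $\alpha^-$ or $(\alpha-1)^+$, and (M) holds again. Neither case occurs for free $\alpha$. In the remaining case $z^+$ and $\tilde z^+$ have the digits of $z$ and $\tilde z$. As $D_{(-\varepsilon,k+\varepsilon)}W=D_{(\varepsilon,k)}$, the discontinuities match.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:alpha}(2) and (3)]
We make two observations. First, let $y$ be rich. Some past from $y$ ends with $a$ if and only if $H_{D_a\m y}$ overlaps the domain of the digit $a$. Apply Lemma~\ref{l:strip}, Theorem~\ref{t:closed} and the density of conjugate pairs. If there is an overlap, then $y$ is interior to $K^a$; if there is none, then $y\notin K^a$. Hence $T$ has a dual if and only if no two pasts with different last digits come from the same rich number.

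Second, there is a rich $y^*$ that belongs to $R(x)$ for every germ $x$ in $[\alpha-1,\alpha]$. Indeed, by Theorem~\ref{t:tool}(3) there is a rich $y$ such that $H_y$ contains an interval. A rational germ in it eventually reaches a germ at $0$, because denominators decrease. Each one-sided neighborhood of $0$ contains the domain of a full branch. So some path $w$ maps a subinterval of $H_y$ onto $[\alpha-1,\alpha]$, and we take $y^*=D_wy$.

Suppose that the discontinuities match, and choose one in $(0,\alpha)$. Its germs have paths with different first digits and the same matrix. Delete their longest common suffix. Neither path becomes empty, since a nonempty path has derivative greater than $1$ in modulus. We obtain paths with the same matrix $D$ and different last digits. Preceding them with pasts from $y^*$ gives two pasts from $Dy^*$. So there is no dual.

Suppose that (M) holds. The germs reached from $[\alpha-1,\alpha]$ along a given word form an interval. By induction on the length of the word, the two extreme germs of this interval lie in the orbits of $\alpha^-$ and $(\alpha-1)^+$. The upper one is a left germ, hence equals $\alpha^-$. So the word of any past of $T$ is also a past of $\alpha^-$. By Theorem~\ref{t:tool}(3), all pasts that come from a given rich number have the same word. Hence there is a dual, and~(3) follows from Lemma~\ref{l:alt}.

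If $\alpha\notin\Ecal$ or $\alpha$ is quadratic, then all free cut points of $F$ match. Theorem~\ref{t:suff} and Lemma~\ref{l:ifs} give a finite criterion. Otherwise $\alpha\in\Ecal$ is free, (M) holds, and the points $c_t=T^t(\alpha-1)$ are distinct. Prolong a past of $(\alpha-1)^+$ from $y^*$ to a past of $c_t^+$. It comes from a rich number $y$. A past of $c_t^-$ from $y$ would have the same word, and so would pass through $(\alpha-1)^-$, which is impossible. Thus every $c_t$ is a break point, and by Lemma~\ref{l:strip} there is no finite criterion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P.~Arnoux and T.~A. Schmidt, Natural extensions and Gauss measures for piecewise homographic continued fractions, \emph{Bull. Soc. Math. France} 147 (2019); arXiv:1709.05580.

\bibitem{BPR} J.~Berstel, D.~Perrin, and C.~Reutenauer, \emph{Codes and automata}, Cambridge University Press, 2010.

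\bibitem{BS} V.~Berth\'e and A.~Siegel, Purely periodic $\beta$-expansions in the Pisot non-unit case, \emph{J. Number Theory} 127 (2007), 153--172.

\bibitem{BM} F.~P. Boca and C.~Merriman, Coding of geodesics on some modular surfaces and applications to odd and even continued fractions, \emph{Indag. Math.} 29 (2018), 1214--1234.

\bibitem{CT} C.~Carminati and G.~Tiozzo, A canonical thickening of $\Qbb$ and the entropy of $\alpha$-continued fraction transformations, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1249--1269.

\bibitem{DLLS} J.~Devolder, M.~Latteux, I.~Litovsky, and L.~Staiger, Codes and infinite words, \emph{Acta Cybernet.} 11 (1994), 241--256.

\bibitem{galois} \'E.~Galois, D\'emonstration d'un th\'eor\`eme sur les fractions continues p\'eriodiques, \emph{Ann. Math. Pures Appl.} 19 (1828--29), 294--301.

\bibitem{KU1} S.~Katok and I.~Ugarcovici, Structure of attractors for $(a,b)$-continued fraction transformations, \emph{J. Mod. Dyn.} 4 (2010), 637--691.

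\bibitem{KU2} S.~Katok and I.~Ugarcovici, Applications of $(a,b)$-continued fraction transformations, \emph{Ergodic Theory Dynam. Systems} 32 (2012); arXiv:1105.6133.

\bibitem{KL} C.~Kraaikamp and A.~Lopes, The theta group and the continued fraction expansion with even partial quotients, \emph{Geom. Dedicata} 59 (1996), 293--333.

\bibitem{KSS} C.~Kraaikamp, T.~A. Schmidt, and W.~Steiner, Natural extensions and entropy of $\alpha$-continued fractions, \emph{Nonlinearity} 25 (2012), 2207--2243; arXiv:1011.4283.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem{LV} A.~Lukyanenko and J.~Vandehey, A geometric proof of Lagrange's theorem for continued fractions, arXiv:2603.12425, 2026.

\bibitem{nakada} H.~Nakada, Metrical theory for a class of continued fraction transformations and their natural extensions, \emph{Tokyo J. Math.} 4 (1981), 399--426.

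\bibitem{panti} G.~Panti, Purely periodic continued fractions and graph-directed iterated function systems, \emph{Ramanujan J.} (2024); arXiv:2307.16658.

\bibitem{series} C.~Series, The modular surface and continued fractions, \emph{J. London Math. Soc. (2)} 31 (1985), 69--80.

\end{thebibliography}

\end{document}
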